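# Maxima and minima of the contact intensity in the temperature-coupling phase diagram of an ultracold Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contact $C$ of a two-component Fermi gas depends non-monotonically on temperature, and its maximum has been associated with the superfluid transition. We determine all extrema of $C(T)$ at fixed density by expansions that become exact on the two sides of the BCS-BEC crossover. There are three in weak coupling and one in strong coupling, and their positions are obtained in closed form. In both limits the absolute maximum lies in the nondegenerate gas, at $T\propto T_F(k_F|a_F|)^{-1/2}$, rather than at $T_c$ or $T_F$ as previously expected. At arbitrary coupling, XY universality excludes an extremum at $T_c$ unless the critical temperature and the critical entropy are both stationary there. The slope of $C$ at $T_c$ reverses its sign across the crossover. The effect of trap averaging is also determined.

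---

The contact $C$ measures the number of close pairs in a gas with short-range interactions, and is thermodynamically conjugate to the inverse scattering length $1/a_F$ [1]. Palestini, Perali, Pieri, and Strinati [2] calculated its temperature and coupling dependence in a t-matrix approximation. At unitarity they found a maximum with a cusp at the critical temperature $T_c$, which they attributed to pseudogap physics. At $(k_Fa_F)^{-1}=-1$ they found a maximum near half the Fermi temperature $T_F$.

Diagrammatic Monte Carlo calculations have since shown that the t-matrix overestimates the enhancement above $T_c$ at unitarity [3]. Experiments [4] and lattice simulations [5] find a rapid rise on cooling through $T_c$. The critical singularity of $C$ is known to be that of the entropy [3,6]. Away from unitarity, the closest controlled analysis is that of Yu, Bruun, and Baym [7]. They obtained the $T^4$ rise due to phonons, the $T^2$ rise of the Fermi liquid, and the high-temperature decay. Interpolating between these laws, they expected the maximum at $T\sim T_F$ in the BCS limit and at $T\sim T_c$ in the BEC limit.

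To our knowledge, the number and positions of the extrema of $C(T)$ have not been established even in these two limits. The difficulty is that $C$ is independent of temperature in the normal phase to first order in the interaction. Its slope is then decided by a competition among higher orders, pairing, and critical fluctuations.

In this Letter, we find the sign of the slope in overlapping windows that cover the whole temperature axis, in both limits. The results are collected in Table I. We then examine the neighborhood of $T_c$ at arbitrary coupling. The derivations are controlled asymptotic expansions, at the usual level of rigor of many-body theory, and they rest on a monotonicity property that is proved in the Supplemental Material. They do not provide numerical values of $C$ at unitarity.

**Table I.** All extrema of $C(T)$ at fixed density for large $\lvert x\rvert$, where $x=(k_Fa_F)^{-1}$. Here $\Delta$ is the zero-temperature gap, and $a_B$, $r_B$ are the dimer-dimer scattering length and effective range.

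| Limit | Extremum | Position | Relative error |
|---|---|---|---|
| BCS | local maximum | $T_1=\sqrt{21}\,\Delta/(2\pi^2\lvert x\rvert)$ | $O(1/\lvert x\rvert)$ |
| BCS | local minimum | $T_2-T_c=2.26\times10^3\,x^6(T_c/T_F)^4\,T_c$ | $O(1/\lvert x\rvert)$ |
| BCS | absolute maximum | $T_3=4\lvert x\rvert^{1/2}\,T_F/(3\sqrt\pi)$ | $O(\lvert x\rvert^{-3/4})$ |
| BEC | absolute maximum | $T_4=2T_F\big/\big[3\sqrt{\pi k_F(a_B-3r_B/2)}\big]$ | $O(x^{-3/4})$ |

We consider the balanced zero-range gas in equilibrium, with atomic mass $m$, total density $n=k_F^3/3\pi^2$, and $\hbar=k_B=1$. Let $\theta=T/T_F$ and $\tau=\ln(T/T_c)$. Let $f$ be the free-energy density, and $S$ and $c_V$ the entropy and specific heat per particle. As in Ref. [2], $C$ is the contact density in units of $nk_F$. The adiabatic theorem [1] and its Maxwell relation [7] read

$$
C=-\frac{2\pi}{nE_F}\frac{\partial f}{\partial x},\qquad \frac{\partial C}{\partial\theta}=2\pi\frac{\partial S}{\partial x}. \tag{1}
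$$

We begin with the normal phase away from $T_c$, where the two limits can be treated together. Set $\rho=n/2$.

- For $x\to-\infty$ the particles are fermions of mass $M=m$ and density $\rho$ per spin, with scattering length $a=a_F$ and effective range $r=0$.
- For $x\to+\infty$ and $T\ll E_B=1/ma_F^2$ they are bosonic dimers of mass $M=2m$ and density $\rho$. Their scattering length is $a=a_B\simeq0.60\,a_F$ [8], and $r=r_B\simeq0.1\,a_F$ [9].

Define $g=4\pi a/M$, $\lambda=(2\pi/MT)^{1/2}$, and $\ell=a-3r/2$. In both cases $a\ell>0$.

Through second order [10], the interaction contributes $g\rho^2\pm2g^2J$ to $f$, with the upper sign for fermions. In the Supplemental Material we reduce the second-order term to

$$
J=\int_0^\infty\!du\int_0^\infty\!dv\;\varphi(u)\,\varphi(v)\,\varphi(u+v). \tag{2}
$$

Here $\varphi(u)$ is $\partial\rho/\partial\mu$ for the ideal gas, evaluated at chemical potential $\mu-u$. From this form we prove that, for either statistics and *at every temperature* of the uncondensed gas,

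$$
(\partial J/\partial T)_\rho<0 . \tag{3}
$$

For $\theta\gg1$ one has $\varphi=(\rho/T)e^{-u/T}$, so that $J=\rho^3/4T$.

Because $J$ decays, one third-order term eventually competes with it. The two-body contribution to $f$ in a nondegenerate gas is $\rho^2\langle-4\pi\delta(k)/Mk\rangle$ [11], where $\delta$ is the phase shift and the thermal average has $\langle k^2\rangle=3MT/2$. The effective-range expansion gives $\delta=-ka(1-k^2a\ell/3+\dots)$, and this contribution becomes $g\rho^2(1-a\ell MT/2)$.

No other term competes. The virial series for $f$ consists of terms $T\rho\,(\rho\lambda^3)^p(a/\lambda)^q$. At fixed density, $q=1$ occurs only for $p=1$. For $p=1$ the next powers are $q=3$ and $5$. Every omitted term is therefore smaller, by $\rho\lambda^3$ or $|a|/\lambda$, than one of the two temperature-dependent terms retained. In the degenerate gas, Eq. (2) contains all orders in $\rho\lambda^3$, and third-order terms are smaller by $k_F|a|$.

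Both $a$ and $\ell$ are proportional to $a_F$, and $\pm g=-|g|$. Equation (1) then gives

$$
C=C_b+C_0\left[1-\frac{4|g|J}{\rho^2}-\frac32\,a\ell MT\right],\qquad C_0=\frac{4m}{3M}\,k_F^2\,a_Fa . \tag{4}
$$

The binding term is $C_b=0$ in weak coupling and $C_b=4\pi x$ in strong coupling.

By Eq. (3), the second term in brackets makes $C$ increase with $T$. The last term can stop this increase only for $\theta\gg1$, where the bracket becomes $1-|g|\rho/T-3a\ell MT/2$. There is thus a single maximum, at

$$
T_{\max}=\frac1M\left(\frac{8\pi\rho}{3|\ell|}\right)^{1/2}=\frac{4m}{3M}\,\frac{T_F}{\sqrt{\pi k_F|\ell|}}, \tag{5}
$$

where the bracket equals $1-3a\ell MT_{\max}$. At this temperature both $\rho\lambda^3$ and $|a|/\lambda$ are of order $|x|^{-3/4}$, which justifies the expansion and fixes its error.

Equation (5) gives $T_3\simeq0.75\,|x|^{1/2}T_F$ and $T_4\simeq0.6\,x^{1/2}T_F$. The maximum thus moves to arbitrarily high $T/T_F$ on both sides of the crossover. It results from the balance between a three-particle exchange effect and the energy dependence of two-body scattering. At $x=-1$, where corrections are not small, Eq. (5) gives $0.75\,T_F$, compared with about $0.5\,T_F$ in Ref. [2].

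No extremum occurs above $T_{\max}$. The two-body virial term, taken to all orders in $a_F$ and combined with the law of mass action, gives

$$
C=4\pi x\,(1-y)+\frac43\,y^2\left\langle\frac{1}{x^2+(k/k_F)^2}\right\rangle . \tag{6}
$$

Here $y$ is the fraction of unbound atoms. It equals one for $x<0$, and for $x>0$ it obeys $(1-y)/y^2\propto T^{-3/2}e^{E_B/T}$, so that it increases with $T$. The thermal average decreases with $T$. The only positive contribution to the slope comes from the factor $y^2$, and it is smaller by $x^{-3}$ than the negative contribution of the first term.

While $y$ is small, $y\simeq0.69\,\theta^{3/4}e^{-x^2/\theta}$, which is exponentially small at $T_4$. For $x\lesssim5$ the term $-4\pi xy$ should nevertheless be added to Eq. (4), and it lowers the position of the maximum.

We pass to the degenerate gas in weak coupling. The entropy of the fermionic excitations has the form $S=(\pi^2/2)\,\theta\,(m^*/m)\,\sigma(T/T_c)$, with $\sigma=1$ in the normal phase. The effective mass is $m^*/m=1+A/x^2$, with $A=8(7\ln2-1)/15\pi^2$ [12]. Both $T_c$ and $\Delta$ are proportional to $e^{\pi x/2}$ [13]. Since $c_V-S=S\,d\ln\sigma/d\ln T$, Eq. (1) gives

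$$
\frac{\partial C}{\partial\theta}=\frac{4\pi A}{|x|^3}\,S-\pi^2\,(c_V-S). \tag{7}
$$

The first term is the Fermi-liquid rise of Ref. [7], and is the low-temperature limit of Eq. (4).

Below $T_c$, BCS theory makes $\sigma$ a decreasing function of $\Delta(T)/T$. The ratio $(c_V-S)/S$ is therefore positive. It equals $1.43$ at $T_c$ and diverges as $T\to0$, so it is bounded away from zero and the slope (7) is negative.

Equation (7) also applies to pair fluctuations near $T_c$. Differentiating their amplitude with respect to $x$ adds only terms of relative order $\max(|\tau|,\mathrm{Gi})$, where $\mathrm{Gi}\sim\theta_c^4$ is the Ginzburg number. In Ginzburg-Landau theory, $c_V-S$ is proportional to the variance of the integrated squared order parameter. It is positive and at least of order $S$ for $|\tau|\lesssim\mathrm{Gi}$. Hence $C$ falls through $T_c$.

For $\mathrm{Gi}\ll\tau\ll1$ the fluctuations are Gaussian [14]:

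$$
c_V-S=\frac{1}{8\pi n\xi^3\sqrt\tau},\qquad \xi^2=\frac{7\zeta(3)\,v_F^2}{48\pi^2T_c^2}.
$$

The slope (7) then vanishes once, at

$$
\sqrt{\tau_2}=\frac{3\pi^3}{16A}\left[\frac{12}{7\zeta(3)}\right]^{3/2}|x|^3\theta_c^2\simeq47.6\,|x|^3\theta_c^2 . \tag{8}
$$

This is the minimum $T_2$. It lies inside the Gaussian window, because $\tau_2/\mathrm{Gi}\sim x^6$ is large while $\tau_2$ is exponentially small. For $\tau\gtrsim1$ the fluctuation entropy is at most of order $\theta^3$ and cannot reverse the sign again before Eq. (4) takes over.

At the lowest temperatures phonons dominate. Their entropy, derived in the Supplemental Material, is

$$
S_{\rm ph}=\frac{2\pi^2}{45n}\left(\frac{T}{c_s}\right)^3\left[1+\frac{4\pi^2}{7}\left(\frac T\Delta\right)^2\right],\qquad c_s=\frac{v_F}{\sqrt3}\left(1+\frac1{\pi x}\right). \tag{9}
$$

The term in $(T/\Delta)^2$ comes from the curvature of the dispersion. It cannot be dropped, because $\partial_x\ln\Delta=\pi/2$ is much larger than $|\partial_x\ln c_s|=1/\pi x^2$. Including the quasiparticle entropy $S_{\rm qp}=(3/2E_F)(2\pi\Delta^3/T)^{1/2}e^{-\Delta/T}$, we obtain

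$$
\frac{\partial C}{\partial\theta}=\frac{6S_{\rm ph}}{x^2}\left[1-\frac{4\pi^4x^2}{21}\left(\frac T\Delta\right)^2\right]-\pi^2\,\frac\Delta T\,S_{\rm qp}. \tag{10}
$$

After division by $S_{\rm ph}$, the right-hand side decreases with $T$ for $T\ll\Delta$, so it has a single zero. The bracket vanishes at the temperature $T_1$ of Table I. There $S_{\rm qp}/S_{\rm ph}\propto\exp[(\pi-2\pi^2/\sqrt{21})|x|]$, up to powers of $x$, and this tends to zero.

The limit is approached slowly. For $|x|\lesssim25$ the full Eq. (10) should be solved, which gives a lower root. In either case the height of this maximum exceeds $C(0)$ only by an exponentially small amount, so that $T_3$ is the absolute maximum.

In strong coupling, instead, $C$ rises throughout the superfluid phase. For $T\ll T_c$, every Bogoliubov energy increases with $a_B$. Thus $S$ increases with $x$, and the slope (1) is positive. For $T\gg g\rho$ and outside the critical region, the interaction free energy is $g(\rho^2-\rho_0^2/2)$ [10], with condensate density $\rho_0=\rho[1-(T/T_c)^{3/2}]$. Therefore

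$$
C=4\pi x+C_0\left[1-\tfrac12(\rho_0/\rho)^2\right], \tag{11}
$$

which also increases. The doubling of the many-body term between $T=0$ and the normal phase was noted in Ref. [7].

The slope of Eq. (11) vanishes at $T_c$, so critical fluctuations decide whether an extremum occurs there. Matching Eq. (2) to the classical field theory of the transition (see the Supplemental Material) gives

$$
\left.\frac{\partial C}{\partial\theta}\right|_{T_c}=\frac{96\pi^2}{x}\left(\frac{a_B}{\lambda}\right)^2\left[\ln\frac{\lambda}{a_B}+O(1)\right]. \tag{12}
$$

The slope stays positive across the whole critical region. Together with Eqs. (3)–(6), this shows that $T_4$ is the only extremum in strong coupling.

We now turn to arbitrary coupling, including unitarity. We assume only that the transition is continuous and of the three-dimensional XY class, with amplitudes and a critical line that are smooth in $x$. At fixed density one then has

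$$
c_V=c_*-B_\pm|\tau|^{-\alpha}+\dots,\qquad B_\pm>0, \tag{13}
$$

with $\alpha\simeq-0.015$ [15]. The sign of $B_\pm$ is checked in the Supplemental Material.

We follow the reasoning used for liquid helium [16]. Write $S=\Sigma(\tau,x)$, so that $\partial_xS=\partial_x\Sigma-c_V\,\theta_c'/\theta_c$, where a prime denotes $d/dx$. Since $\partial_\tau\Sigma=c_V$ has a bounded $x$-derivative at fixed $\tau$, we have $\partial_x\Sigma=S_c'+O(\tau)$, with $S_c(x)$ the critical entropy. Hence

$$
\frac{\partial C}{\partial\theta}=2\pi\left[S_c'-\frac{\theta_c'}{\theta_c}\,c_V\right]+O(\tau). \tag{14}
$$

The grand-canonical counterpart of the singular term was given in Ref. [6].

By Eqs. (13) and (14), the slope is continuous at $T_c$, so the cusp of Ref. [2] cannot occur. Moreover, when $\theta_c'\ne0$ the slope departs from its critical value in the same direction on both sides. It cannot change sign at $T_c$, even if it vanishes there. *An extremum at $T_c$ therefore requires $\theta_c'=S_c'=0$ at the same coupling.*

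The slope at $T_c$ is negative in weak coupling by Eq. (7) and positive in strong coupling by Eq. (12). It must vanish at some intermediate coupling. Barring the coincidence just mentioned, $C(T)$ has a horizontal inflection there.

Equation (14) can be tested at unitarity in its integrated form,

$$
C-C(T_c)=2\pi\left[S_c'\,(\theta-\theta_c)-\theta_c'\,(S-S_c)\right]+O(\tau^2). \tag{15}
$$

Measurements of $C$ [4] and $S$ [17] on resonance thus determine, in principle, the slope of the critical line without changing the coupling.

Finally, we consider a harmonic trap in the local-density approximation. The total contact is proportional to $\int_0^\infty dv\,\sqrt v\;\mathcal C(\mu-v,T)$, where $\mathcal C$ is the homogeneous contact density. The integration raises the exponent of the singularity $|\mu-\mu_c|^{1-\alpha}$ of $\mathcal C$ by $3/2$, and it does the same for the particle number. At fixed particle number, the trapped contact is therefore no more singular than $|T-T_c|^{5/2-\alpha}$. It is twice continuously differentiable at the transition, which accounts for the smooth trapped curve of Ref. [2].

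In conclusion, we have located all extrema of the contact in the BCS and BEC limits. The absolute maximum follows the single law (5) on both sides and lies far above $T_c$. Pair fluctuations produce a minimum just above $T_c$ in weak coupling, and a logarithmically enhanced positive slope at $T_c$ in strong coupling. How the lines of extrema connect through the unitary regime, and where the slope at $T_c$ changes sign, are not determined by our expansions.

---

## SUPPLEMENTAL MATERIAL

*We derive Eqs. (2), (3), (9), and (12) of the main text, and the sign of the amplitudes in Eq. (13).*

We first derive Eq. (2). Let $\nu(\epsilon)$ be the ideal Fermi or Bose distribution at density $\rho$, and set $\nu_i=\nu(\epsilon_i)$ with $\epsilon_i=k_i^2/2M$. At fixed density the anomalous Hartree term cancels. After the coupling is renormalized, the second-order free energy is [10]

$$
f_2=-g^2\,\mathrm P\!\!\int\prod_{i=1}^3\frac{d\mathbf k_i}{(2\pi)^3}\,
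\frac{\nu_1\nu_2\,[(1\mp\nu_3)(1\mp\nu_4)-1]}{\epsilon_3+\epsilon_4-\epsilon_1-\epsilon_2},
$$

with $\mathbf k_4=\mathbf k_1+\mathbf k_2-\mathbf k_3$. The term with four factors of $\nu$ is odd under $(1,2)\leftrightarrow(3,4)$ and drops out. The denominator equals $\mathbf U\cdot\mathbf V/M$, where $\mathbf U=\mathbf k_3-\mathbf k_1$ and $\mathbf V=\mathbf k_3-\mathbf k_2$. Hence $f_2=\pm2g^2J$, with

$$
J=M\,\mathrm P\!\!\int\prod_{i=1}^3\frac{d\mathbf k_i}{(2\pi)^3}\,\frac{\nu_1\nu_2\nu_3}{\mathbf U\cdot\mathbf V}. \tag{S1}
$$

Write the density of states as $D_0\sqrt\epsilon$, and define

$$
N(u)=D_0\!\int_0^\infty\! d\epsilon\,\sqrt\epsilon\;\nu(\epsilon+u),\qquad
\varphi(u)=-N'(u)=\frac{D_0}2\!\int_0^\infty\!\frac{d\epsilon}{\sqrt\epsilon}\,\nu(\epsilon+u). \tag{S2}
$$

Then $N(0)=\rho$, and $\varphi$ is positive and strictly decreasing.

Both (S1) and Eq. (2) are trilinear in three distributions. Take these to be $e^{-\beta_i\epsilon}$, with densities $\rho_i$. The $\mathbf k_i$ are then independent Gaussian vectors with variance $s_i=M/\beta_i$ per component. With $Q=s_1s_2+s_2s_3+s_3s_1$,

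$$
\int_0^\infty\! dt\,\big\langle e^{it\,\mathbf U\cdot\mathbf V}\big\rangle=\int_0^\infty\!\frac{dt}{(1-2is_3t+Qt^2)^{3/2}}=\frac1{\sqrt Q-is_3}.
$$

The imaginary part is $\mathrm P\langle1/\mathbf U\cdot\mathbf V\rangle=s_3/[(s_1+s_3)(s_2+s_3)]$. Thus (S1) equals

$$
\frac{\rho_1\rho_2\rho_3\,\beta_1\beta_2\beta_3}{(\beta_1+\beta_3)(\beta_2+\beta_3)} .
$$

Equation (2) gives the same value, because $\varphi_i(u)=\rho_i\beta_ie^{-\beta_iu}$. Summing the fugacity series proves Eq. (2) for $\mu<0$. For fermions both sides are analytic in real $\mu$, so the identity holds for all $\mu$.

As a check, at $T=0$ one has $\varphi\propto(1-u/E_F)^{1/2}$, and

$$
\int_{u,v>0,\;u+v<1}\!du\,dv\,\sqrt{(1-u)(1-v)(1-u-v)}=\frac{2(11-2\ln2)}{105}.
$$

This reproduces the known energy per particle $4(11-2\ln2)(k_Fa_F)^2E_F/35\pi^2$ [10].

We next prove Eq. (3). Varying each of the three factors in Eq. (2) gives

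$$
\frac{dJ}{dT}=\int_0^\infty\!dw\,\Psi(w)\,\partial_T\varphi(w),\qquad
\Psi(w)=\int_{-\infty}^{\infty}\!dv\,\varphi(|v|)\,\varphi(|w-v|), \tag{S3}
$$

where all temperature derivatives are at fixed $\rho$. Since $\varphi$ decreases strictly, for $w>0$ we have

$$
\Psi'(w)=\int_0^\infty\!dv\,\varphi'(v)\,\big[\varphi(|w-v|)-\varphi(w+v)\big]<0 . \tag{S4}
$$

Moreover, $\partial_T\nu=-\nu'(\epsilon)(\epsilon-\epsilon_*)/T$, with $\epsilon_*=\mu-T\,d\mu/dT$. This changes sign once, from negative to positive. Conservation of density gives $\int d\epsilon\,\sqrt\epsilon\,\partial_T\nu=0$, so that $\epsilon_*>0$.

For $w>0$, let $h_w(\epsilon)=(1-w/\epsilon)^{1/2}$ when $\epsilon>w$, and $h_w=0$ otherwise. This function is nondecreasing and not constant. From (S2) and conservation of density,

$$
\partial_TN(w)=D_0\int_0^\infty\!d\epsilon\,\big[h_w(\epsilon)-h_w(\epsilon_*)\big]\sqrt\epsilon\;\partial_T\nu>0, \tag{S5}
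$$

because the integrand is nonnegative and does not vanish identically. Now integrate (S3) by parts, using $\varphi=-N'$ and $\partial_TN(0)=0$. The result is

$$
\frac{dJ}{dT}=\int_0^\infty dw\,\Psi'(w)\,\partial_TN(w),
$$

which is negative by (S4) and (S5). This proves Eq. (3).

To obtain Eq. (9), we use the weak-coupling equation for the phonon branch [18],

$$
\left\langle Z\int_{-\infty}^\infty\frac{d\epsilon}{E\,(4E^2-Z)}\right\rangle=0,\qquad Z=\omega^2-(\mathbf v_F\cdot\mathbf q)^2 .
$$

Here $E^2=\epsilon^2+\Delta^2$ and the average is over the Fermi surface. Expanding in $Z$ gives $\langle Z\rangle+\langle Z^2\rangle/6\Delta^2=0$. To lowest order $\langle Z^2\rangle=(4/45)(v_Fq)^4$, so that

$$
\omega=c_sq\left[1-\frac1{15}\left(\frac{c_sq}{\Delta}\right)^2\right].
$$

Averaging the frequency shift with the Bose distribution changes $f$ by $-4\pi^4T^6/(945\,c_s^3\Delta^2)$. This yields the bracket in Eq. (9). The sound velocity follows from $mc_s^2=n\,\partial\mu/\partial n$ with $\mu=E_F(1+4/3\pi x)$.

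To obtain Eq. (12), consider the dimers slightly above $T_c$, where $|\mu|/T\propto\tau^2$. For $u,w\ll T$,

$$
\varphi(u)\simeq\frac1{\lambda^3}\left[\frac{\pi}{T(u+|\mu|)}\right]^{1/2},\qquad
\Psi(w)\simeq\frac{2\pi}{T\lambda^6}\ln\frac{T}{w+|\mu|}.
$$

In (S3), the part of $\partial_T\varphi$ due to $d\mu/dT$ is concentrated at $w\sim|\mu|$ and has total weight $-3\rho/2T$. The remainder is spread over $w\sim T$ and produces no logarithm. Therefore

$$
\frac{dJ}{dT}=-\frac{6\pi\rho}{T^2\lambda^6}\left[\ln\frac1\tau+O(1)\right]. \tag{S6}
$$

Perturbation theory fails for $|\tau|\lesssim a_B/\lambda$. There the zero-frequency modes form a classical $|\phi|^4$ theory with coupling proportional to $a_B/\lambda^2$ [19]. Its only logarithmic renormalization that depends on the distance from criticality is the two-loop shift of the chemical potential. With $\rho_c=\zeta(3/2)/\lambda^3$ and $X=(\rho-\rho_c)\lambda^4/a_B$, dimensional analysis gives

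$$
f=f_s+32\pi T\left(\frac{a_B}\lambda\right)^2(\rho-\rho_c)\ln\frac{a_B}\lambda+\frac{Ta_B^3}{\lambda^6}\,Y(X). \tag{S7}
$$

The function $f_s$ is smooth in $T$ and $\rho$, and its interaction part is $g\rho^2+O(a_B^2)$. The coefficient of the logarithm is fixed by matching to (S6). The function $Y$ does not depend on the coupling. Its second derivative is bounded on bounded intervals, because $\partial\mu/\partial\rho$ is the inverse of a strictly positive density variance.

Using $\partial_TX\simeq-3\rho\lambda^4/2Ta_B$ in Eq. (1), we find

$$
\frac{\partial C}{\partial\theta}=\frac{\pi}{x}\left(\frac{a_B}\lambda\right)^2\left[96\pi\ln\frac\lambda{a_B}-\frac32\,(2Y'-XY'')+O(1)\right]. \tag{S8}
$$

For bounded $X$ this is Eq. (12). For $X\to+\infty$, the term $-g\rho_0^2/2$ gives $Y\simeq-X^2$. The second term in brackets then becomes $+3X$ and joins Eq. (11). For $X\to-\infty$, matching to (S6) makes that term $-96\pi\ln|X|$, which turns the logarithm into $\ln(1/\tau)$. The slope is thus positive throughout the critical region when $a_B/\lambda$ is small.

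Finally, we check the sign in Eq. (13). Let $t(\mu,T)$ be the thermal scaling field. In the XY class, the Hessian of the pressure $P(\mu,T)$ differs from its critical value by $-b_\pm|t|^{-\alpha}\,\nabla t\otimes\nabla t$, with $b_\pm>0$ and $b_+/b_-\simeq1.06$ [15]. Inserting this into $nc_V/T=P_{TT}-P_{T\mu}^2/P_{\mu\mu}$ gives, to first order, the change

$$
-\,b_\pm|t|^{-\alpha}\,\big[(\partial t/\partial T)_n\big]^2 .
$$

The derivative is nonzero because the isochore crosses the critical line transversally. Hence $B_\pm>0$.

---

[1] S. Tan, Ann. Phys. **323**, 2952 (2008); **323**, 2971 (2008).

[2] F. Palestini, A. Perali, P. Pieri, and G. C. Strinati, Phys. Rev. A **82**, 021605(R) (2010).

[3] R. Rossi, T. Ohgoe, E. Kozik, N. Prokof'ev, B. Svistunov, K. Van Houcke, and F. Werner, Phys. Rev. Lett. **121**, 130406 (2018).

[4] C. Carcy *et al.*, Phys. Rev. Lett. **122**, 203401 (2019); B. Mukherjee *et al.*, *ibid.* **122**, 203402 (2019).

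[5] S. Jensen, C. N. Gilbreth, and Y. Alhassid, Phys. Rev. Lett. **125**, 043402 (2020).

[6] Y.-Y. Chen, Y.-Z. Jiang, X.-W. Guan, and Q. Zhou, Nat. Commun. **5**, 5140 (2014).

[7] Z. Yu, G. M. Bruun, and G. Baym, Phys. Rev. A **80**, 023615 (2009).

[8] D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).

[9] A. Deltuva, Phys. Rev. A **96**, 022701 (2017). The existence of the maximum $T_4$ in the form (5) requires only $r_B<2a_B/3$.

[10] K. Huang, C. N. Yang, and J. M. Luttinger, Phys. Rev. **105**, 776 (1957); T. D. Lee and C. N. Yang, *ibid.* **105**, 1119 (1957).

[11] E. Beth and G. E. Uhlenbeck, Physica **4**, 915 (1937).

[12] V. M. Galitskii, Sov. Phys. JETP **7**, 104 (1958).

[13] L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP **13**, 1018 (1961).

[14] L. G. Aslamazov and A. I. Larkin, Sov. Phys. Solid State **10**, 875 (1968).

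[15] M. Campostrini, M. Hasenbusch, A. Pelissetto, and E. Vicari, Phys. Rev. B **74**, 144506 (2006); M. Hasenbusch, J. Stat. Mech. P08019 (2006).

[16] A. B. Pippard, Philos. Mag. **1**, 473 (1956); M. J. Buckingham and W. M. Fairbank, Prog. Low Temp. Phys. **3**, 80 (1961).

[17] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).

[18] R. Combescot, M. Yu. Kagan, and S. Stringari, Phys. Rev. A **74**, 042717 (2006). For the curvature across the crossover, see H. Kurkjian, Y. Castin, and A. Sinatra, *ibid.* **93**, 013623 (2016).

[19] G. Baym, J.-P. Blaizot, M. Holzmann, F. Laloë, and D. Vautherin, Phys. Rev. Lett. **83**, 1703 (1999); P. Arnold, G. Moore, and B. Tomášik, Phys. Rev. A **65**, 013606 (2001).
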